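# A short proof of the Heintze–Karcher inequality for closed sets, with all equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santilli proved a Heintze–Karcher inequality for arbitrary closed sets with mean convex complement. Assuming that the mean curvature is bounded, he showed that equality forces the complement to be a finite union of balls. We give a short proof of both statements. The inequality follows from the coarea formula for the nearest point projection. The equality case follows by applying the same estimate to a small ball around a point farthest from the boundary. The argument needs no curvature bound, so it identifies all equality cases: they are the countable disjoint unions of balls.

## 1. Introduction

### Definitions

Let $n\ge1$ and let $C\subset\mathbb R^{n+1}$ be closed and nonempty. Put $\Omega=\mathbb R^{n+1}\setminus C$ and $d=\operatorname{dist}(\cdot,C)$. We write $|E|$ for Lebesgue measure, $B(p,R)$ for open balls, and $\omega=|B(0,1)|$.

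Almost every $x\in\Omega$ has a unique nearest point $\xi(x)\in C$, and we set $\nu(x)=(x-\xi(x))/d(x)$. The pair $(\xi(x),\nu(x))$ belongs to the *unit normal bundle*
$$N(C)=\{(a,u)\in C\times\mathbb S^n:\ d(a+su)=s\text{ for some }s>0\}.$$
The projection of $N(C)$ to $C$ is the *positive boundary* $\Sigma=\partial^+C$, a $\sigma$-compact set. The theorem involves two notions of curvature, which we recall from [S1, §2].

**Generalized principal curvatures** (see [S2]). At almost every $x\in\Omega$, the maps $\xi$ and $\nu$ have approximate derivatives $D\xi$ and $D\nu$, and
$$Q_x(\tau,D\xi\,v)=\tau\cdot D\nu\,v\qquad(\tau\in T,\ v\in\mathbb R^{n+1})$$
defines a symmetric bilinear form on $T=\operatorname{im}D\xi$ that depends only on $(\xi(x),\nu(x))$. The curvatures $\bar\kappa_1,\dots,\bar\kappa_n$ of $C$ at $(\xi(x),\nu(x))$ are the eigenvalues of $Q_x$, completed by $+\infty$ if $\dim T<n$.

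**Approximate mean curvature vector.** Up to an $\mathcal H^n$-null set, $\Sigma$ is covered by countably many $C^2$ hypersurfaces [MS]. An approximate mean curvature vector $h$ of $\Sigma$ is a measurable field that agrees, for every $C^2$ hypersurface $M$, with the mean curvature vector of $M$ at $\mathcal H^n$-a.e. point of $M\cap\Sigma$. If $\eta$ is a unit normal field of $M$ and $L=-D\eta$, that vector is $(\operatorname{tr}L)\eta$.

These facts are needed to state the theorem. We use nothing else from the curvature theory of closed sets.

**Theorem.** *Suppose that*
$$\sum_{i=1}^n\bar\kappa_i\le0\qquad\mathcal H^n\text{-a.e. on }N(C).\tag{H}$$

**(a)** *Then*
$$|\Omega|\le\frac n{n+1}\int_\Sigma\frac{d\mathcal H^n}{|h|}.\tag{1}$$

**(b)** *If the right side is finite, equality holds if and only if $\Omega$ is a union of at most countably many disjoint open balls.*

**(c)** *If equality holds with both sides finite, and $|h|\le q$ holds $\mathcal H^n$-a.e. for some $q>0$, then there are finitely many balls and each has radius at least $n/q$.*

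### Previous work

For smooth domains, (1) is due to Ros [R] and Montiel–Ros [MR], following Heintze–Karcher [HK]. For convex bodies it was proved by Kohlmann; see the introduction of [HS]. Delgadino–Maggi [DM] proved a version for sets of finite perimeter, stated in terms of the level sets of $d$.

Parts (a) and (c) together are the main theorem of Santilli [S1, Theorem 1.3]. His proof of (a) integrates over $N(C)$. It uses the tangent spaces of $N(C)$, a stratification of $C$, and a comparison theorem from [S2] for the two notions of curvature. His proof of (c) has four stages:

1. Equality gives umbilicity almost everywhere and polynomial local parallel volumes.
2. A theorem of Heveling–Hug–Last [HHL] then shows that $C$ has positive reach.
3. The nearby level sets of $d$ are therefore umbilical $C^{1,1}$ hypersurfaces.
4. Such hypersurfaces are classified.

The method was adapted to anisotropic problems in [DKS]. Hug–Santilli [HS, §3.3] later derived an anisotropic form of the theorem from a Steiner formula for closed sets. They replace [HHL] by a direct lemma, but their equality case still passes through positive reach and still assumes bounded mean curvature.

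### What is new

The proof below uses none of the four stages, no integration over $N(C)$, no stratification and no Steiner formula. Its tools are the coarea formula, the Lebesgue density theorem and the arithmetic–geometric mean inequality.

Part (b), with no bound on $h$, is new to my knowledge. It cannot be obtained by showing that $C$ has positive reach. Indeed, any infinite disjoint family of balls with finite total volume satisfies (H) and gives equality, and its complement has reach zero.

The Jacobian estimate along normal segments is the classical one of [HK, MR]. The idea of detecting balls through volumes of inner parallel sets, rather than through umbilicity, appears in Julin–Niinikoski [JN] for smooth sets with almost constant mean curvature. Our last step can also be read as a direct proof, in the present setting, of Kasue's inradius rigidity theorem [K]; see [BKMW] for a version in metric measure spaces. We do not invoke any of these results.

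## 2. The nearest point projection

An approximate derivative at $x$ is the derivative of the restriction to a suitable set that contains $x$ and has density one there. Such sets are stable under finite intersections and approach $x$ from every direction. Hence the usual rules of calculus apply, and an identity valid on such a set can be differentiated at $x$.

Wherever $D\xi=D\xi(x)$ exists, we have
$$\operatorname{im}D\xi\perp\nu(x)\qquad\text{and}\qquad v\cdot D\xi\,v\ge0\ \text{ for all }v.\tag{2}$$
The first statement holds because $y\mapsto|x-\xi(y)|^2$ is minimal at $y=x$. For the second, add the inequalities $|x-\xi(x)|^2\le|x-\xi(y)|^2$ and $|y-\xi(y)|^2\le|y-\xi(x)|^2$. This gives $(\xi(y)-\xi(x))\cdot(y-x)\ge0$, and we let $y$ tend to $x$ in the direction $v$.

Let $Z\subset N(C)$ be the $\mathcal H^n$-null exceptional set in (H). Then $Z\times\mathbb R$ is $\mathcal H^{n+1}$-null, so its image under the smooth map $(a,u,t)\mapsto a+tu$ is Lebesgue null. This image contains every $x$ with $(\xi(x),\nu(x))\in Z$. Outside $Z$ all the $\bar\kappa_i$ are finite. Together with (2), this gives
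$$\operatorname{rank}D\xi(x)=n\quad\text{and}\quad\operatorname{tr}Q_x\le0\qquad\text{for a.e. }x\in\Omega.\tag{H$'$}$$
From now on we use only (H′).

Fix a Borel set $G_0$ of full measure in $\Omega$ on which (H′) holds. For $x\in G_0$, let $J(x)>0$ be the product of the $n$ nonzero singular values of $D\xi(x)$. The coarea formula for maps into a countably rectifiable set states that
$$\int_{G_0}gJ\,dx=\int_\Sigma\int_{G_0\cap\xi^{-1}(a)}g\,d\mathcal H^1\,d\mathcal H^n(a)$$
for measurable $g\ge0$. This is [F, 3.2.22], applied on countably many disjoint bounded pieces of $G_0$ on which $\xi$ is Lipschitz [F, 3.1.8] and takes values in a part of $\Sigma$ of finite measure. Taking $g=\mathbf 1_E/J$, we get
$$|E|=\int_\Sigma\int_{E\cap\xi^{-1}(a)}\frac{d\mathcal H^1}{J}\,d\mathcal H^n(a)\qquad\text{for measurable }E\subset G_0.\tag{3}$$
In particular,
$$\mathcal H^n(S)=0\quad\Longrightarrow\quad|\xi^{-1}(S)|=0.\tag{4}$$

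**Lemma.** *For a.e. $x\in\Omega$, with $a=\xi(x)$ and $t=d(x)$,*
$$h(a)=|h(a)|\,\nu(x),\qquad t\,|h(a)|<n,\qquad\frac1{J(x)}\le\Big(1-\frac{t\,|h(a)|}n\Big)^n.$$

*Proof.* Cover $\mathcal H^n$-almost all of $\Sigma$ by countably many $C^2$ hypersurfaces $M_j$ with $C^1$ unit normals $\eta_j$, listing each with both orientations. By (4), almost every $x\in\Omega$ belongs to some $\xi^{-1}(M_j)$ and is a density point of it. For such $x$, the space $T=\operatorname{im}D\xi$ is contained in $T_aM_j$. The two spaces are equal by (H′), so $\nu(x)=\pm\eta_j(a)$ by (2). Thus the sets
$$F_j=\{y:\ \xi(y)\in M_j,\ \nu(y)=\eta_j(\xi(y))\}$$
cover almost all of $\Omega$.

We may therefore assume that $x\in G_0\cap F_j$ is a density point of $F_j$, so that $T=T_aM_j$. By (4) we may also assume that $h(a)=(\operatorname{tr}L)\,\eta_j(a)$, where $L=-D\eta_j(a)$ is the shape operator of $M_j$, a symmetric map of $T$.

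Differentiating $\nu=\eta_j\circ\xi$ at $x$ gives
$$D\nu=-L\,D\xi.$$
So $Q_x$ is the bilinear form of $-L$, and $\operatorname{tr}L\ge0$ by (H′). Hence $\operatorname{tr}L=|h(a)|$, which proves the first claim.

Next, differentiate $y=\xi(y)+d(y)\nu(y)$ at $x$ and apply the orthogonal projection $P$ onto $T=\nu(x)^\perp$. This gives
$$P=(I-tL)\,D\xi.$$
So $I-tL$ is invertible on $T$ and $D\xi=(I-tL)^{-1}P$. Let $k_1,\dots,k_n$ be the eigenvalues of $L$. By (2), the numbers $1-tk_i$ are positive. Their product is $1/J(x)$ and their arithmetic mean is $1-t|h(a)|/n$. Positivity of this mean is the second claim, and the arithmetic–geometric mean inequality gives the third. ∎

## 3. Proof of the theorem

### The inequality

We may assume that the right side of (1) is finite. After changing $h$ on a null set, we may then assume that $h$ is Borel and nowhere zero on $\Sigma$. Put
$$r=\frac n{|h|},\qquad u=\frac h{|h|},\qquad\text{so that}\quad\int_\Sigma r\,d\mathcal H^n<\infty.$$

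Let $G\subset G_0$ be a Borel set of full measure in $\Omega$ on which the Lemma holds. For a Borel set $E\subset\Omega$ and $a\in\Sigma$, define
$$E_a=\{d(x):\ x\in E\cap G,\ \xi(x)=a\}.$$
By the Lemma, $E_a\subset(0,r(a))$, and $t\mapsto a+tu(a)$ maps $E_a$ isometrically onto $E\cap G\cap\xi^{-1}(a)$. So (3) and the Lemma give
$$|E|\le\int_\Sigma\int_{E_a}\Big(1-\frac t{r(a)}\Big)^n dt\,d\mathcal H^n(a).\tag{5}$$

Take $E=\Omega$ and enlarge $\Omega_a$ to the whole interval $(0,r(a))$. Since $\int_0^r(1-t/r)^n\,dt=r/(n+1)$, we obtain (1). This proves (a).

### The equality case

Suppose that equality holds. Then nothing was lost in enlarging $\Omega_a$. So for all $a$ in a set $\Sigma'$ of full measure in $\Sigma$, the set $\Omega_a$ has full measure in $(0,r(a))$. We have $d(a+tu(a))=t$ for $t\in\Omega_a$, so by continuity
$$d(a+tu(a))=t\qquad\text{for all }a\in\Sigma'\text{ and }0\le t\le r(a).\tag{6}$$

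Let $U$ be a connected component of $\Omega$. For $s>0$ the set $\{x\in U:d(x)\ge s\}$ is closed. It is also bounded, since otherwise $\Omega$ would contain infinitely many disjoint balls of radius $s$, whereas $|\Omega|<\infty$. Hence $d$ attains its maximum $R>0$ over $U$ at some point $p$, and $B(p,R)\subset U$.

We apply (5) to $E=B(p,\varepsilon)$, where $0<\varepsilon<R$. Suppose that $a\in\Sigma'$ and $t\in E_a$. By (6), the segment $\{a+su(a):0<s\le r(a)\}$ lies in $\Omega$. It meets $E\subset U$, so it lies in $U$. Evaluating $d$ at its endpoint gives $r(a)\le R$. Since $a+tu(a)\in B(p,\varepsilon)$ and $d$ is 1-Lipschitz, we conclude that
$$R-\varepsilon<t<r(a)\le R\qquad\text{and}\qquad|a-p|<R+\varepsilon.$$
In particular $0<1-t/r(a)\le1-t/R$, and $a$ belongs to
$$A_\varepsilon=\{a\in\Sigma:\ |a-p|<R+\varepsilon,\ r(a)>R-\varepsilon\}.$$
Therefore (5) yields
$$\omega\,\varepsilon^{n+1}\le\mathcal H^n(A_\varepsilon)\int_{R-\varepsilon}^R\Big(1-\frac tR\Big)^n dt=\mathcal H^n(A_\varepsilon)\,\frac{\varepsilon^{n+1}}{(n+1)R^n},$$
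that is,
$$\mathcal H^n(A_\varepsilon)\ge(n+1)\,\omega R^n=\mathcal H^n(\partial B(p,R)).$$

The sets $A_\varepsilon$ have finite measure because $r$ is integrable. As $\varepsilon\downarrow0$ they decrease to a subset of $C\cap\overline{B(p,R)}=C\cap\partial B(p,R)$. Hence $C$ contains almost all of the sphere $\partial B(p,R)$. Since $C$ is closed, it contains the whole sphere. The connected set $U$ contains $B(p,R)$ and misses this sphere, so $U=B(p,R)$. Thus every component of $\Omega$ is a ball, and there are at most countably many components.

Conversely, let $\Omega$ be a disjoint union of open balls $B_i$ of radii $R_i$. Every open ball in $\Omega$ lies in a single $B_i$, so $\Sigma=\bigcup_i\partial B_i$. Two of these spheres share at most one point, and by the definition of $h$,
$$|h|=n/R_i\qquad\mathcal H^n\text{-a.e. on }\partial B_i.\tag{7}$$
The right side of (1) is therefore $\sum_i\frac{R_i}{n+1}\mathcal H^n(\partial B_i)=\sum_i|B_i|=|\Omega|$. This proves (b).

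Finally, if $|h|\le q$ almost everywhere, then (7) gives $R_i\ge n/q$ for every $i$. Since $|\Omega|<\infty$, there are finitely many balls. This proves (c). ∎

## 4. Convex bodies

For completeness we deduce the two characterizations of the ball in [S1, Theorems 1.2 and 5.4]. The first no longer needs the upper bound on $H_1$ assumed there.

Let $K\subset\mathbb R^{n+1}$ be compact and convex, with nonempty interior. By Alexandrov's theorem, $\mathcal H^n$-almost every point of $\partial K$ is *normal*: the convex function representing $\partial K$ over its tangent plane has a second-order Taylor expansion there. Let $H_k$ be the $k$-th elementary symmetric function of the eigenvalues of its Hessian.

**Corollary.**

**(i)** *We have*
$$|K|\le\frac n{n+1}\int_{\partial K}\frac{d\mathcal H^n}{H_1},$$
*with equality if and only if $K$ is a ball.*

**(ii)** *Let $\lambda=\mathcal H^n(\partial K)/((n+1)|K|)$. If $H_k\ge\binom nk\lambda^k$ almost everywhere on $\partial K$ for some $k\in\{1,\dots,n\}$, then $K$ is a ball.*

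*Proof.* Take $\Omega=\operatorname{int}K$, so that $\Sigma\subset\partial K$. We first check (H′). The function $d$ is concave on $\Omega$ and $\nabla d=\nu$ almost everywhere. Hence, at almost every $x$, we have $v\cdot D\nu\,v\le0$ for all $v$. For $v\perp\nu(x)$ and $t=d(x)$, differentiating $\xi(y)=y-d(y)\nu(y)$ gives $D\xi\,v=v-t\,D\nu\,v$. Thus
$$v\cdot D\xi\,v\ge|v|^2,\qquad Q_x(D\xi\,v,D\xi\,v)=v\cdot D\nu\,v-t\,|D\nu\,v|^2\le0.$$
By the first inequality and (2), $D\xi$ has rank $n$ and maps $\nu(x)^\perp$ onto $T$. The second then shows that $Q_x\le0$. So (H′) holds.

Next we check that $|h|=H_1$ almost everywhere on $\Sigma$. Let $M$ be a $C^2$ hypersurface. Almost every point of $M\cap\partial K$ is a normal point of $K$ and a density point of $M\cap\partial K$ in $M$. At such a point the two tangent planes agree. The two graph functions over this plane coincide on a set of density one, so their Hessians agree. This proves the claim.

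Section 3 now gives
$$|K|\le\frac n{n+1}\int_\Sigma\frac{d\mathcal H^n}{H_1}\le\frac n{n+1}\int_{\partial K}\frac{d\mathcal H^n}{H_1}.$$
If the outer terms are equal, then the connected set $\Omega$ is a ball by (b). Balls clearly give equality. This proves (i).

Under the hypothesis of (ii), Maclaurin's inequality gives $H_1\ge n\lambda$ almost everywhere. The right side of (i) is then at most $|K|$, so equality holds and $K$ is a ball. ∎
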